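\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\pic}{\mathfrak{pic}}
\newcommand{\gl}{\mathfrak{gl}_1}
\newcommand{\tH}{\widehat{H}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\vcd}{vcd}

\title[A short proof of the bound on the exotic Picard group]{A short proof of the bound on the $K(p-1)$-local exotic Picard group}
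\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p>3$ be a prime and $n=p-1$. Bobkova, Lachmann, Li, Lima, Stojanoska and Zhang showed that the descent filtration of the exotic Picard group $\kappa_n$ has length at most $n^2$, and that the analogous group for the normalizer $N$ of $C_p\subset\GG_n$ is a subquotient of $H^{2n+1}(N,\pi_{2n}E_n)$. We deduce both statements from a gap in the homotopy fixed points of a connective cover of $\gl E_n$ under one finite cyclic group. We also give a short, separate proof of their horizontal vanishing line. Neither argument uses finite resolutions of spectra or localized spectral sequences.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Chromatic homotopy theory studies spectra one prime $p$ and one height $n$ at a time, by way of the $K(n)$-local category. That category can be recovered by descent from the Lubin--Tate spectrum $\E=E_n$ and its action by the Morava stabilizer group $\GG=\GG_n$. In particular, an invertible $K(n)$-local spectrum has an algebraic invariant, its completed $\E$-homology with the action of $\GG$. The invertible spectra which this invariant cannot distinguish from the sphere form the \emph{exotic Picard group} $\kappa_n$. Here is some of what is known about it.
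\begin{itemize}
\item The group $\kappa_1$ has order $2$ at $p=2$ and vanishes at odd primes \cite{HMS94}.
\item The group $\kappa_2$ has order $2^9$ at $p=2$ \cite{BBGHPS} and order $9$ at $p=3$ \cite{GHMR}.
\item At every prime, $\kappa_{p-1}$ has an element of order $p$ \cite[Theorem 14.6]{BGHS}.
\end{itemize}
More generally, for a closed subgroup $G\subseteq\GG$ there is a group $\kappa_n^G$ of exotic invertible $K(n)$-local $\E^{hG}$-modules, with $\kappa_n^{\GG}=\kappa_n$. It carries a \emph{descent filtration} $\kappa_n^G=\kappa^G_{n,2}\supseteq\kappa^G_{n,3}\supseteq\cdots$, whose $s$th quotient is a subquotient of $H^s(G,\E_{s-1})$; see Definition~\ref{def:filtration}.

We are concerned with the height $n=p-1$. There $\GG$ contains a cyclic group $C_p$, so its cohomological dimension is infinite and gives no bound on this filtration. Write $N$ for the normalizer of $C_p$. The virtual cohomological dimensions are $\vcd(N)=n$ and $\vcd(\GG)=n^2$. The purpose of this paper is to give simpler proofs of the following two theorems of Bobkova, Lachmann, Li, Lima, Stojanoska and Zhang \cite{BLLLSZ}. The second is their main result.

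\begin{theoremA}[Theorem~\ref{thm:line}]
Let $p\geq3$, let $n=p-1$, and let $G$ be $N$ or $\GG$. In the spectral sequence $H^s(G,\E_t)\Rightarrow\pi_{t-s}\E^{hG}$, the page $E_{2n^2+2}$ is zero in all filtrations $s\geq 2n^2+\vcd(G)+1$.
\end{theoremA}

\begin{theoremB}[Corollary~\ref{cor:main}]
Let $p\geq5$ and $n=p-1$.
\begin{enumerate}
\item The group $\kappa_n^N$ is a subquotient of $H^{2n+1}(N,\E_{2n})$. It is finite and killed by $p$.
\item The descent filtration of $\kappa_n$ has length at most $n^2$. Its associated graded is concentrated in the $\frac n2-1$ degrees $2nj+1$ with $1\leq j\leq\frac n2-1$, where it is a subquotient of $H^{2nj+1}(\GG,\E_{2nj})$.
\end{enumerate}
\end{theoremB}

The proof in \cite{BLLLSZ}, which is the only earlier one we know, determines the whole $\beta$-inverted homotopy fixed point spectral sequence for $N$ and for $\GG$. To do so it combines Henn's finite resolutions of $\E^{hN}$ and $\E^{h\GG}$ with Adams--Novikov towers in a square of spectral sequences, inverts $\beta$ in that square, and applies Symonds' calculation of the Farrell--Tate cohomology ring. The differentials are then moved to the unlocalized spectral sequence, and from there to the Picard spectral sequence.

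Our proof of Theorem~B computes no differentials for any infinite group. The stage $\kappa^G_{n,m+1}$ of the filtration vanishes as soon as $\pi_{-1}(\tau_{\geq m}\gl\E)^{hG}$ does. For the finite cyclic group $C=C_p\times\mu_{p-1}$ and $2n<m\leq2pn$, the Hopkins--Miller differentials show that
\begin{equation}\label{eq:gapintro}
\pi_j(\tau_{\geq m}\gl\E)^{hC}=0\qquad\text{for }-1\leq j\leq 2n-1.
\end{equation}
The quotient $N/C$ has cohomological dimension $n$, which is less than the width of this gap, so $\pi_{-1}$ vanishes for $N$ as well. Finally, $\GG$ and $N$ have the same cohomology above degree $n^2$, so $\pi_{-1}$ vanishes for $\GG$ if in addition $m\geq n^2$. The reason for truncating first is that \eqref{eq:gapintro} is a statement about homotopy groups, and such statements pass through iterated fixed points with no need to keep track of differentials.

Besides the descent formalism that defines the filtration, we quote four results: the group structure of $N$, the Hopkins--Miller calculation for $C_p$, the profinite version of Brown's theorem on normalizers, and the stable range equivalence between a ring spectrum and its units. All four are also inputs to \cite{BLLLSZ}. We use no result proved in that paper.

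\begin{remark}
Several of the ideas have earlier sources. The comparison of differentials through truncations is due to Mathew and Stojanoska \cite{MS}. It was applied to the Hopkins--Miller differentials by Heard, Mathew and Stojanoska \cite{HMS17} to compute Picard groups for finite subgroups, and \eqref{eq:gapintro} is a variant of their analysis. Passing from finite to infinite subgroups by means of vanishing homotopy groups is in the spirit of the obstruction arguments with finite resolutions in \cite{GHMR}, \cite{Heard} and the last remark of \cite{BLLLSZ}. Discrete subgroups have been used to study stabilizer groups before, for example in \cite{GSS}. In the proof of Theorem~A, as in \cite{GHMR,BLLLSZ,DLS}, the vanishing line comes from a differential that hits a periodicity class.
\end{remark}

\subsection*{Conventions}
From now on $p$ is odd and $n=p-1$. The spectrum $\E$ is associated to the Honda formal group over $\FF_{p^n}$, the group $\GG$ includes the Galois group, and $\E_t=\pi_t\E$. Modules and their tensor products are $K(n)$-local, while truncations are taken in the category of all spectra. Profinite groups are given continuous cohomology. A class of bidegree $(s,t)$ has \emph{filtration} $s$, lies in \emph{row} $t$, and has \emph{stem} $t-s$. The symbol $\doteq$ means equality up to a nonzero scalar.

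\section{Background from chromatic homotopy theory}

\subsection{The subgroups \texorpdfstring{$C$ and $N$}{C and N}}
Every nontrivial finite $p$-subgroup of $\GG$ is conjugate to $C_p$. Its normalizer has the following form.

\begin{proposition}[{\cite[Proposition 20]{Henn}}]\label{prop:N}
There is a decomposition $N=A\rtimes F$, where $A\cong\ZZ_p^n$ and $F$ is a group of order $pn^3$ containing $C_p$ and the central subgroup $\mu_{p-1}\subset\ZZ_p^\times$. The group $F$ acts on $A$ through $\Aut(C_p)$, and $A$ is the sum of the $n$ distinct characters of $\Aut(C_p)$. Equivalently, $A\cong\ZZ_p[\Aut(C_p)]$.
\end{proposition}

We put $C=C_p\times\mu_{p-1}$. This subgroup is normal in $N$, and its index in $F$ is prime to $p$.

\subsection{Homotopy fixed point spectral sequences}
For a closed subgroup $G\subseteq\GG$, let $\E_G^\bullet$ be the Amitsur complex of $\E^{hG}\to\E$. It is a cosimplicial commutative ring spectrum, and $\pi_t\E_G^\bullet$ is the complex $\Map_c(G^\bullet,\E_t)$ of continuous cochains, compatibly with restriction to subgroups; see \cite{DH,LZ}. Its Bousfield--Kan spectral sequence is the homotopy fixed point spectral sequence
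\[
E_2^{s,t}(G,\E)=H^s(G,\E_t)\Longrightarrow\pi_{t-s}\E^{hG},
\]
which is multiplicative. The group $\mu_{p-1}$ has order $n$ and acts on $\E_{-2j}$ by the $j$th power of its tautological character. Therefore
\begin{equation}\label{eq:sparse}
H^*(G,\E_t)=0\qquad\text{if }\mu_{p-1}\subseteq G\text{ and }2n\nmid t.
\end{equation}

We will need one standard fact about convergence; compare \cite[IX.5]{BK}.

\begin{lemma}\label{lem:conv}
If some finite page of the spectral sequence of a cosimplicial spectrum $X^\bullet$ is zero in stem $j$, then $\pi_j\Tot X^\bullet=0$.
\end{lemma}
\begin{proof}
Let $E_r$ be that page, and let $D_i^s$ be the image of $\pi_i\Tot_{s+r-1}X^\bullet\to\pi_i\Tot_sX^\bullet$. By exactness of the derived couple, the maps $D_j^s\to D_j^{s-1}$ are injective and the maps $D_{j+1}^s\to D_{j+1}^{s-1}$ are surjective. Since $D_j^{-1}=0$, both outer terms of the Milnor sequence for $\pi_j\Tot X^\bullet$ vanish.
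\end{proof}

\subsection{The spectral sequence for \texorpdfstring{$\E^{hC}$}{the group C}}

\begin{theorem}[{Hopkins--Miller; see \cite[Section 2]{Nave} and \cite[Section 2.4]{HMS17}}]\label{thm:HM}
Modulo the image of the transfer, which lies in filtration zero,
\[
H^*(C_p,\E_*)\cong\FF_{p^n}[\alpha,\beta,\delta^{\pm1}]/(\alpha^2),
\]
with $|\alpha|=(1,2n)$, $|\beta|=(2,2pn)$ and $|\delta|=(0,2p)$. The class $\alpha$ is the restriction of the class $\alpha_1\in H^1(\GG,\E_{2n})$. In positive filtration the differentials are $\FF_{p^n}$-linear, and the nonzero ones are
\begin{align*}
d_{2n+1}(\beta^i\delta^k)&\doteq\alpha\beta^{i+n}\delta^{k-n^2}&&\text{for }k\not\equiv0\pmod p,\\
d_{2n^2+1}(\alpha\beta^i\delta^k)&\doteq\beta^{i+n^2+1}\delta^{k-n^3}&&\text{for }k\equiv-1\pmod p.
\end{align*}
\end{theorem}

The spectral sequence for $C$ is obtained by taking $\mu_{p-1}$-invariants, that is, by keeping the rows divisible by $2n$. Put $b=\beta\delta^{-n}\in H^2(C,\E_0)$. For $s>0$, each nonzero group $H^s(C,\E_t)$ is then spanned over $\FF_{p^n}$ by a single monomial
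\begin{equation}\label{eq:monomial}
\alpha^\epsilon\beta^lb^k,\qquad s=\epsilon+2l+2k,\qquad t=2n\epsilon+2pnl,
\end{equation}
where $\epsilon\in\{0,1\}$ and $l,k\in\ZZ$. Since $-n\equiv1\pmod p$, the differentials become
\begin{align}
d_{2n+1}(\beta^lb^k)&\doteq\alpha\beta^lb^{k+n}&&\text{for }k\not\equiv0\pmod p,\label{eq:short}\\
d_{2n^2+1}(\alpha\beta^lb^k)&\doteq\beta^{l+1}b^{k+n^2}&&\text{for }k\equiv-1\pmod p.\label{eq:long}
\end{align}

\section{Cohomology of \texorpdfstring{$N$ and $\GG$}{N and G} in high degrees}

We first replace $N$ by a discrete group, so that we only have to iterate ordinary homotopy fixed points. In the notation of Proposition~\ref{prop:N}, let $L\cong\ZZ^n$ be the $F$-stable lattice $\ZZ[\Aut(C_p)]\subset A$. Set
\[
\Gamma=L\rtimes F\subset N,
\]
and give $\Gamma$ the discrete topology.

\begin{lemma}\label{lem:Gamma}
\leavevmode
\begin{enumerate}
\item Restriction $H^*(N,\E_t)\to H^*(\Gamma,\E_t)$ is an isomorphism.
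\item If $M$ is a $\ZZ_{(p)}[\Gamma/C]$-module, then $H^s(\Gamma/C,M)=0$ for $s>n$.
\item For $s>n$, the group $H^s(N,\E_t)$ is finite and killed by $p$. It is zero if moreover $2n<t<2pn$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $g_1,\dots,g_n$ be a basis of $L$. The Koszul complex on the elements $g_i-1$ resolves $\ZZ$ over $\ZZ[L]$, and it resolves $\ZZ_p$ over $\ZZ_p[\![A]\!]=\ZZ_p[\![g_1-1,\dots,g_n-1]\!]$. Hence $H^*(A,\E_t)\to H^*(L,\E_t)$ is an isomorphism. Now compare the Hochschild--Serre spectral sequences for the common finite quotient $F$.

(2) The order of $F/C$ is prime to $p$, so $H^s(\Gamma/C,M)=H^s(\ZZ^n,M)^{F/C}$. Note also that this group is finite if $M$ is.

(3) By (1) and (2), the group $H^s(N,\E_t)$ has a finite filtration by subquotients of the groups $H^i(\Gamma/C,H^{s-i}(C,\E_t))$ with $0\leq i\leq n$. Here $s-i>0$, so by \eqref{eq:monomial} the coefficients are finite, and they vanish for $2n<t<2pn$. Finally $H^s(L,\E_t)=0$, so the transfer shows that the $\ZZ_p$-module $H^s(\Gamma,\E_t)$ is killed by $[\Gamma:L]=pn^3$, and hence by $p$.
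\end{proof}

The following comparison is our only link between $N$ and $\GG$.

\begin{theorem}[\cite{Scheiderer,Sym04,Sym07}]\label{thm:Brown}
Restriction $H^s(\GG,\E_t)\to H^s(N,\E_t)$ is surjective for $s\geq n^2$ and bijective for $s>n^2$.
\end{theorem}

This is the combination of two general facts about Farrell--Tate cohomology with compact coefficients, and it involves no calculation with $\E_*$. First, $H^s(G,-)\to\tH^s(G,-)$ is surjective for $s=\vcd(G)$ and bijective for $s>\vcd(G)$. Second, because $C_p$ is the only nontrivial finite $p$-subgroup up to conjugacy, restriction $\tH^*(\GG,-)\to\tH^*(N,-)$ is an isomorphism. This is the profinite form of Brown's theorem; see \cite[Theorem 1.3]{Sym04} or \cite[Theorem 7.3]{Sym07}.

\section{The horizontal vanishing line}

This section proves Theorem~A, and it is not needed for Theorem~B. We will find a class $z$ that is hit by a differential, although multiplication by $z$ is injective in high filtration. The following diagram chase is a special case of \cite[Lemma 5.1]{BLLLSZ}; we include its proof.

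\begin{lemma}\label{lem:chase}
Let $\varphi$ be a map of spectral sequences which on $E_2$ is surjective for $s\geq d$ and injective for $s>d$. Then on $E_r$ it is surjective for $s\geq d$ and injective for $s\geq d+r-1$.
\end{lemma}
\begin{proof}
Assume the statement for $E_r$. A $d_r$-cycle of filtration $s\geq d$ in the target has the form $\varphi(x)$, and $d_rx=0$ by injectivity in filtration $s+r$. This gives surjectivity on $E_{r+1}$. Next, let $x$ have filtration $s\geq d+r$ and suppose that $\varphi(x)$ is a $d_r$-boundary. By surjectivity in filtration $s-r$ we have $\varphi(x)=\varphi(d_rw)$ for some $w$, and so $x=d_rw$. This gives injectivity on $E_{r+1}$.
\end{proof}

\begin{theorem}\label{thm:line}
Let $G$ be $N$ or $\GG$. Then $E_{2n^2+2}^{s,t}(G,\E)=0$ for $s\geq2n^2+\vcd(G)+1$.
\end{theorem}
\begin{proof}
The group $\Aut(C_p)$ acts trivially on $H^{2n}(C_p,\ZZ_p)\cong\ZZ/p$, and $[F:C_p]$ is prime to $p$. So a generator extends to $F$, and then inflates to a class $c\in H^{2n}(N,\ZZ_p)$. Put
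\[
y=\alpha_1c\in H^{2n+1}(N,\E_{2n}).
\]
By periodicity of the cohomology of cyclic groups, $y$ restricts nontrivially to $C$, and therefore $y|_C\doteq\alpha b^n$. For $2\leq r\leq2n^2$, the target of $d_r(y)$ lies in a row strictly between $2n$ and $2pn$, so it is zero by Lemma~\ref{lem:Gamma}(3). Choose $z\in H^e(N,\E_{2pn})$, where $e=2pn+2$, representing $d_{2n^2+1}(y)$. Multiplication by $z$ is a self-map of the spectral sequence for $N$, and it is zero on $E_{2n^2+2}$.

By naturality and \eqref{eq:long}, we have $z|_C\doteq\beta b^{pn}$. Multiplication by this class, $H^j(C,\E_*)\to H^{j+e}(C,\E_*)$, is surjective for $j=0$ and bijective for $j>0$. Thus, if $W$ is the fiber of $z\colon\E_t\to\E_{t+2pn}[e]$ in the derived category of $\ZZ_{(p)}[\Gamma]$-modules, then $H^j(C,W)=0$ for $j>0$. Lemma~\ref{lem:Gamma}(2) and the Hochschild--Serre spectral sequence give $H^s(\Gamma,W)=0$ for $s>n$. Hence multiplication by $z$ on $H^s(N,\E_*)=H^s(\Gamma,\E_*)$ is surjective for $s\geq n$ and injective for $s>n$.

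By Lemma~\ref{lem:chase}, multiplication by $z$ is injective on $E^{s,*}_{2n^2+2}(N,\E)$ for $s\geq2n^2+n+1$, so these groups vanish. By the same lemma and Theorem~\ref{thm:Brown}, the group $E^{s,*}_{2n^2+2}(\GG,\E)$ injects into $E^{s,*}_{2n^2+2}(N,\E)=0$ for $s\geq3n^2+1$.
\end{proof}

\section{Picard groups and truncated units}

Let $R$ be a $K(n)$-local commutative ring spectrum. We write $\pic(R)$ for the Picard spectrum of $K(n)$-local $R$-modules and $\gl R$ for the spectrum of units. Thus $\tau_{\geq1}\pic(R)\simeq\Sigma\gl R$, and $\pi_t\gl R\cong\pi_tR$ for $t\geq1$. As a consequence of the Freudenthal suspension theorem, for $t\geq2$ there is an equivalence
\begin{equation}\label{eq:stable}
\tau_{[t,2t-1]}\gl R\simeq\tau_{[t,2t-1]}R
\end{equation}
which is functorial in $R$, and so equivariant for any group acting on $R$ \cite[Section 5.2]{MS}.

For a closed subgroup $G\subseteq\GG$, descent identifies $\Pic(\E^{hG})$ with $\pi_0\Tot\pic(\E_G^\bullet)$. The associated spectral sequence is the Picard spectral sequence, with $E_2^{s,t}=H^s(G,\pi_t\pic(\E))$ \cite{Mor,LZ}. The descent filtration is the filtration of its abutment.

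\begin{definition}\label{def:filtration}
For $s\geq2$, let $\kappa^G_{n,s}$ be the kernel of $\Pic(\E^{hG})\to\pi_0\Tot_{s-1}\pic(\E_G^\bullet)$. The exotic Picard group is $\kappa_n^G=\kappa^G_{n,2}$.
\end{definition}

In particular, $\kappa^G_{n,s}/\kappa^G_{n,s+1}$ is a subquotient of $E_2^{s,s}=H^s(G,\E_{s-1})$. We will treat all the high quotients at once. For $m\geq1$, define
\[
U_m(G)=\Tot\bigl(\tau_{\geq m}\gl\E_G^\bullet\bigr).
\]
This is the spectrum written $(\tau_{\geq m}\gl\E)^{hG}$ in the introduction. The $E_2$-page of its spectral sequence consists of the groups $H^s(G,\E_t)$ with $t\geq m$.

\begin{lemma}\label{lem:filtration}
If $\pi_{-1}U_m(G)=0$, then $\kappa^G_{n,m+1}=0$.
\end{lemma}
\begin{proof}
Put $Q^\bullet=\tau_{\leq m}\pic(\E_G^\bullet)$. There is a fiber sequence
\[
\Sigma U_m(G)\to\Tot\pic(\E_G^\bullet)\to\Tot Q^\bullet,
\]
so by hypothesis $\Pic(\E^{hG})$ injects into $\pi_0\Tot Q^\bullet$. The $k$th layer of the Tot tower of $Q^\bullet$ has homotopy only in degrees at most $m-k$, so $\pi_0\Tot Q^\bullet$ injects into $\pi_0\Tot_mQ^\bullet$. The composite of these injections factors through $\pi_0\Tot_m\pic(\E_G^\bullet)$, and hence it is zero on $\kappa^G_{n,m+1}$.
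\end{proof}

\section{The gap and the bound on the descent filtration}

The next proposition is the only calculation in the proof of Theorem~B.

\begin{proposition}\label{prop:gap}
Let $2n<m\leq2pn$ and $Y=\tau_{\geq m}\gl\E$. Then $\pi_jY^{hC}=0$ for $-1\leq j\leq2n-1$.
\end{proposition}
\begin{proof}
The $E_2$-page for $Y^{hC}$ consists of the rows $t\geq m$ of the $E_2$-page for $\E^{hC}$. Consider one of the differentials $d_r$ in \eqref{eq:short} or \eqref{eq:long} whose source has positive filtration and lies in a row $t\geq2pn$. We claim that the $E_{r+1}$-page for $Y^{hC}$ vanishes in the bidegrees of both its source and its target.

To see this, construct the spectral sequence of a $C$-spectrum $X$ from its Postnikov filtration. A class in row $t$ is a cycle for $d_2,\dots,d_r$ exactly when it lifts to $\pi_*(\tau_{[t,t+r-1]}X)^{hC}$. A class in row $t+r-1$ is killed by these differentials exactly when it maps to zero in $\pi_*(\tau_{[t,t+r-1]}X)^{hC}$. We have $m\leq t$ and $r\leq2n^2+1\leq t$, so by \eqref{eq:stable} this truncation is the same for $X=Y$ as for $X=\E$. For $\E$, no nonzero class in the source bidegree is a cycle through $d_r$, and every class in the target bidegree is killed. The same therefore holds for $Y$, which proves the claim.

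Now take a nonzero group on the $E_2$-page for $Y^{hC}$ in a stem between $-1$ and $2n-1$. Its row exceeds $2n$, so its filtration is positive, and it is spanned by a monomial \eqref{eq:monomial} with $l\geq1$. The table lists the possibilities, with congruences taken modulo $p$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{monomial}&\text{condition}&\text{role}\\\hline
\beta^lb^k&k\not\equiv0&\text{source of \eqref{eq:short}}\\
\alpha\beta^lb^k&k\not\equiv-1&\text{target of \eqref{eq:short}, with source }\beta^lb^{k-n}\\
\alpha\beta^lb^k&k\equiv-1&\text{source of \eqref{eq:long}}\\
\beta^lb^k&k\equiv0,\ l\geq2&\text{target of \eqref{eq:long}, with source }\alpha\beta^{l-1}b^{k-n^2}\\
\beta b^k&k\equiv0&\text{lies in stem }2pn-2-2k
\end{array}
\]
The last case does not occur, because its stem is congruent to $-2$ modulo $2p$, whereas ours lies between $-1$ and $2p-3$. In each of the other four cases the source lies in a row $t\geq2pn$ and has stem at most $2n$. It therefore has positive filtration, and the claim applies. So $E_{2n^2+2}$ vanishes in the stems from $-1$ to $2n-1$, and Lemma~\ref{lem:conv} finishes the proof.
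\end{proof}

\begin{theorem}\label{thm:vanish}
Let $2n<m\leq2pn$. Then $\pi_{-1}U_m(N)=0$. If in addition $m\geq n^2$, then $\pi_{-1}U_m(\GG)=0$.
\end{theorem}
\begin{proof}
Again let $Y=\tau_{\geq m}\gl\E$. The group $\Gamma$ acts on $\E$ by $\E^{hN}$-algebra maps. This gives a map of cosimplicial rings $\E_N^\bullet\to\prod_{\Gamma^\bullet}\E$, which on homotopy groups restricts cochains from $N$ to $\Gamma$. Applying $\tau_{\geq m}\gl$ and totalizing, we obtain a map
\[
U_m(N)\longrightarrow Y^{h\Gamma}\simeq(Y^{hC})^{h(\Gamma/C)}.
\]
By Lemma~\ref{lem:Gamma}(1) it comes from a map of cosimplicial spectra that is an isomorphism on $E_2$-pages, so it is an equivalence.

The homotopy groups of $Y^{hC}$ are $\ZZ_{(p)}$-modules, since those of $Y$ are. The stem $-1$ of the homotopy fixed point spectral sequence for $\Gamma/C$ consists of the groups
\[
H^s(\Gamma/C,\pi_{s-1}Y^{hC}),\qquad s\geq0.
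\]
They vanish for $s\leq n$ by Proposition~\ref{prop:gap}, and for $s>n$ by Lemma~\ref{lem:Gamma}(2). Lemma~\ref{lem:conv} gives $\pi_{-1}U_m(N)=0$.

Now suppose that $m\geq n^2$, and let $X^\bullet$ be the fiber of $\tau_{\geq m}\gl\E_{\GG}^\bullet\to\tau_{\geq m}\gl\E_N^\bullet$. As a space $N$ is a retract of $\GG$, so restriction of continuous cochains is surjective. Thus $\pi_tX^\bullet=0$ for $t<m$, and for $t\geq m$ there are exact sequences
\[
H^{s-1}(\GG,\E_t)\to H^{s-1}(N,\E_t)\to H^s(\pi_tX^\bullet)\to H^s(\GG,\E_t)\to H^s(N,\E_t).
\]
By Theorem~\ref{thm:Brown}, the middle group is zero for $s>n^2$. In stem $-1$ we have $s=t+1>n^2$, so $\pi_{-1}\Tot X^\bullet=0$ by Lemma~\ref{lem:conv}. Hence $\pi_{-1}U_m(\GG)$ injects into $\pi_{-1}U_m(N)=0$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $p\geq5$.
\begin{enumerate}
\item The group $\kappa_n^N$ is a subquotient of $H^{2n+1}(N,\E_{2n})$. It is finite and killed by $p$.
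\item We have $\kappa^{\GG}_{n,n^2+1}=0$. The quotient $\kappa^{\GG}_{n,s}/\kappa^{\GG}_{n,s+1}$ is zero unless $s=2nj+1$ with $1\leq j\leq\frac n2-1$, in which case it is a subquotient of $H^{2nj+1}(\GG,\E_{2nj})$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $G=N$ or $\GG$, the quotient $\kappa^G_{n,s}/\kappa^G_{n,s+1}$ is a subquotient of $H^s(G,\E_{s-1})$. By \eqref{eq:sparse}, it vanishes unless $s=2nj+1$ for some $j\geq1$.

(1) Theorem~\ref{thm:vanish} and Lemma~\ref{lem:filtration}, with $m=2n+1$, give $\kappa^N_{n,2n+2}=0$. Only the quotient with $s=2n+1$ remains. The last assertion follows from Lemma~\ref{lem:Gamma}(3).

(2) Since $p\geq5$, we have $2n<n^2\leq2pn$. The same two results, with $m=n^2$, give $\kappa^{\GG}_{n,n^2+1}=0$. As $n$ is even, the inequality $2nj+1\leq n^2$ is equivalent to $j\leq\frac n2-1$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:vanish} also applies at $p=3$, with $m=5$. It shows that $\kappa_2$ is a subquotient of $H^5(\GG,\E_4)$, in agreement with \cite{GHMR}.
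\end{remark}

\end{document}
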